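\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Nil}{\mathrm{Nil}_3}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\title{On entire translating solitons in the Heisenberg group and the non-uniqueness of the bowl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the solitons of the mean curvature flow in the Heisenberg group $\Nil(\tau)$ that translate vertically with unit speed. In $\R^3$ the rotational bowl is the only such soliton which is an entire graph. We prove that this fails in $\Nil(\tau)$ whenever $\tau^2>(\sqrt{13}-2)/9$, in particular for the standard metric $\tau=1/2$. More generally, for every $\tau>0$ we classify the properly immersed solitons, of any genus, with a single end that agrees with the bowl to leading order. They are entire graphs, and they are parametrized by $\R\times\C^K$, where $K$ is the largest integer smaller than $\sqrt2\,(1+3\tau^2)/\sqrt{1+\tau^2}$.
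\end{abstract}

\section{Introduction}

The basic translating soliton of the mean curvature flow in $\R^3$ is the bowl, a rotational entire graph that grows like $r^2/2$ \cite{AW,CSS}. It is very rigid. X.-J. Wang \cite{W} proved that it is the only convex entire translating graph, and Spruck and Xiao \cite{SX} proved that convexity is automatic. Mart\'in, Savas-Halilaj and Smoczyk \cite{MSS} characterized it among the embedded solitons of finite genus with one end smoothly asymptotic to it, and Hershkovits \cite{He} characterized it among the solitons whose blow-down is a shrinking cylinder.

In the Heisenberg group, Pipoli \cite{P} classified the translating solitons invariant under a one-parameter group of isometries, and found in particular a rotational entire graph, again called the bowl. The recent preprint \cite{E} studies invariant solitons in the spaces $\mathbb E(\kappa,\tau)$. Its open problems include the characterization of the bowl among entire graphs and among solitons with one end. As is pointed out there, the Euclidean argument for one end relies on reflections in vertical planes, and these are not isometries when $\tau\neq0$.

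Here we show that the Euclidean uniqueness theorem for entire graphs is false in $\Nil(\tau)$. With the speed normalized to one, there are uncountably many pairwise non-congruent entire translating graphs as soon as
$$
\tau>\tau_*=\tfrac13\sqrt{\sqrt{13}-2}=0.4223\ldots
$$
These graphs grow like $r^2/2$, as the bowl does. In fact, for every $\tau>0$ we determine all the properly immersed solitons that have a single end with this growth (see Definition \ref{def} and Theorem \ref{main}). They are entire graphs, and their congruence classes correspond to the points of a quotient $\C^{K-1}/\mathbb S^1$, where $K$ is the largest integer smaller than
\begin{equation}\label{ktau}
k_\tau=\frac{\sqrt2\,(1+3\tau^2)}{\sqrt{1+\tau^2}}.
\end{equation}
So the bowl is unique in this class exactly when $\tau\leq\tau_*$. We do not prove that every entire translating graph belongs to this class, and for $\tau\le\tau_*$ uniqueness without a growth hypothesis remains open.

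The equation loses its ellipticity at infinity, where its linearization is a heat operator whose space variable runs along logarithmic spirals. The parameters are the coefficients of the solutions of this heat equation that grow more slowly than $r^2$. Choi, Choi and Kim \cite{CCK} parametrized translators of flows by powers of the Gauss curvature by slowly growing Jacobi fields in a similar way. To justify the linearization from bounds on the height alone, we follow Savin's method of small perturbations \cite{Sa}, whose parabolic version is due to Y. Wang \cite{YW}. We replace its measure estimate by a planar argument with crossing curves, of the kind used by Serrin \cite{Se}.

\section{Preliminaries}

Fix $\tau>0$. The Heisenberg group $\Nil(\tau)$ is $\R^3$ with the metric
$$
dx_1^2+dx_2^2+\big(dz+\tau(x_2\,dx_1-x_1\,dx_2)\big)^2 .
$$
The field $\xi=\partial_z$ is a unit Killing field, and the Ricci curvature is at least $-2\tau^2$. We write $x=(x_1,x_2)=re^{i\theta}$ and $D_\rho=\{r<\rho\}$. The isometries that preserve $\xi$ are the compositions of a rotation about the $z$-axis with a translation
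\begin{equation}\label{transl}
(x,z)\longmapsto\big(x+p,\ z+a+\tau(p_1x_2-p_2x_1)\big),\qquad p\in\R^2,\ a\in\R .
\end{equation}
The other isometries are obtained by composing with $(x_1,x_2,z)\mapsto(x_1,-x_2,-z)$.

A \textit{translating soliton} is a surface whose mean curvature vector, the trace of the second fundamental form, equals $\xi^\perp$. The choice of unit speed is a normalization: multiplying the coordinates by $v>0$ turns a soliton of speed $v$ in $\Nil(\tau)$ into a soliton of unit speed in $\Nil(\tau/v)$.

For a function $u(x)$ put $G=G_u=\nabla u+\tau(x_2,-x_1)$ and $W=\sqrt{1+|G|^2}$. The upward unit normal $N$ of the graph of $u$ satisfies $\langle N,\xi\rangle=1/W$, and the mean curvature is $\mathrm{div}(G/W)=a^{ij}u_{ij}/W$, where $a^{ij}=\delta_{ij}-G_iG_j/W^2$. So the graph is a soliton if and only if
\begin{equation}\label{eq}
\M[u]:=W^2(a^{ij}u_{ij}-1)=\Delta u-1+(D^2u-I)(JG,JG)=0,
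\end{equation}
where $J$ is the rotation by $\pi/2$. If $u$ solves \eqref{eq} and $V$ is smooth, then
\begin{equation}\label{comp}
\M[V]\geq0\ \text{ at a local maximum of }u-V,\qquad \M[V]\leq0\ \text{ at a local minimum.}
\end{equation}

We will use the two barriers
$$
V^-=\tfrac12r^2,\qquad V^+=\tfrac12r^2-\psi(r),\quad\text{where }\psi=4(1+r^2)^{3/4}.
$$
We have $\M[V^-]=1>0$. The function $X=\psi'/r=6(1+r^2)^{-1/4}$ satisfies $\psi''\geq X/2$, so
$$
\M[V^+]=1-\psi''(1+\tau^2r^2)-X\big(1+r^2(1-X)^2\big)\leq1-\tfrac32X-Xr^2(1-X)^2<0 .
$$
The last inequality is clear if $X>2/3$, and otherwise it follows from $Xr^2=6^4X^{-3}-X>9$.

Next we describe the equation at infinity. Let $s=\log r$, let $(e_r,e_\theta)$ be the polar frame, and let $G_0=G_{V^-}$, so that $JG_0=r(\tau e_r+e_\theta)$. Define
$$
Pw=D^2w(JG_0,JG_0)=(\tau\partial_s+\partial_\theta)^2w+(1-\tau^2)w_s-2\tau w_\theta .
$$
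The constant fields $\tau\partial_s+\partial_\theta$ and $(\tau^2-1)\partial_s+2\tau\partial_\theta$ are independent. They are therefore the coordinate fields $\partial_y,\partial_t$ of linear coordinates $(y,t)$ on the $(s,\theta)$-plane, and
$$
P=\partial_y^2-\partial_t .
$$
We regard functions of $x\neq0$ as functions on this plane that are periodic in $\theta$. We put $Q_\rho=\{|y|<\rho,\ |t|<\rho^2\}$ and $Q_\rho(p)=p+Q_\rho$, and we fix $\ell$ such that $\overline{Q_1}\subset\{|s|<\ell\}$.

Let $|\phi|_2$ be the sum of the absolute values of the first and second derivatives of $\phi$ in $(y,t)$ at a given point. Thus $r|\nabla\phi|+r^2|D^2\phi|\leq C|\phi|_2$. For a smooth function $U$ put
$$
E_U=r^{-2}+r^{-1}|\nabla U-x|+|D^2U-I| .
$$
With $G=G_U+\nabla\phi$, the difference $\M[U+\phi]-\M[U]-P\phi$ equals
$$
\Delta\phi+D^2\phi(JG,JG)-D^2\phi(JG_0,JG_0)+(D^2U-I)(JG,JG)-(D^2U-I)(JG_U,JG_U).
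$$
Hence, at the points where $E_U\leq1$ and $|\phi|_2\leq r^2$,
\begin{equation}\label{lin}
\big|\M[U+\phi]-\M[U]-P\phi\big|\leq C\big(E_U+r^{-2}|\phi|_2\big)|\phi|_2 ,
\end{equation}
where $C$ depends only on $\tau$.

On the $k$-th Fourier coefficient in $\theta$, the operator $P$ acts as $p_k(\partial_s)$, where
$$
p_k(\alpha)=(\tau\alpha+ik)^2+(1-\tau^2)\alpha-2i\tau k .
$$
The roots of $q:=p_0$ are $0$ and $\gamma_0=1-\tau^{-2}$. Let $k\neq0$, write $\alpha=\sigma+i\omega$, and put $b=\tau\omega+k$. The real and imaginary parts of $p_k(\alpha)=0$ read $b^2=q(\sigma)$ and $b\,q'(\sigma)=(1+\tau^2)k$. So $\sigma$ is the real part of a root if and only if
\begin{equation}\label{roots}
q(\sigma)\,q'(\sigma)^2=(1+\tau^2)^2k^2 .
\end{equation}
The left-hand side is symmetric about $\gamma_0/2$, is nonpositive between $0$ and $\gamma_0$, and increases from $0$ to $\infty$ on $[\max(0,\gamma_0),\infty)$. Consequently $p_k$ has two roots $\alpha_k,\alpha_k'$, with
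$$
\re\alpha_k=\sigma_{|k|},\qquad\re\alpha_k'=\gamma_0-\sigma_{|k|}\leq-\tau^{-2},\qquad 1=\sigma_1<\sigma_2<\cdots .
$$
Here $\alpha_1=1$ and $\alpha_{-k}=\overline{\alpha_k}$. Since $\sigma_k$ is comparable to $\sqrt k$, the series $\sum e^{-\sigma_k}$ converges.

Putting $\sigma=2$ in \eqref{roots}, we see that $\sigma_k<2$ if and only if $k<k_\tau$, and $\sigma_k=2$ if and only if $k=k_\tau$. The number $k_\tau$ increases with $\tau$ from $\sqrt2$ to $\infty$. It equals $2$ when $9\tau^4+4\tau^2=1$, that is, when $\tau=\tau_*$. We let $K\geq1$ be the largest integer strictly smaller than $k_\tau$, and we put $d=2-\sigma_K\in(0,1]$.

Finally, for $c\in\C^K$ let
$$
h_c=\re\sum_{k=1}^Kc_k\,r^{\alpha_k}e^{ik\theta}.
$$
The real solutions of $Ph=0$ given by the roots with real part in $[0,2)$ form the space
$$
\mathcal H=\{h_c+a+b\chi:\ c\in\C^K,\ a,b\in\R\},
$$
where $\chi=r^{\gamma_0}$ if $\tau>1$, $\chi=\log r$ if $\tau=1$, and $\chi=0$ if $\tau<1$.

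\section{Main results}

We begin with three lemmas on the behaviour of a soliton at infinity and one on the Dirichlet problem. The first says that a solution whose height is close to that of an approximate solution differs from it, up to a smaller error, by a solution of the heat equation. It assumes no bound on the derivatives of the solution.

\begin{lemma}\label{approx}
There are $C>0$ and $\beta_0\in(0,1)$, depending only on $\tau$, with the following property. Let $u$ be a solution of \eqref{eq} and $U$ a smooth function, with $|u-U|\leq m$ on $Q_1(p)$, and let $\eta$ be the supremum over $Q_1(p)$ of
\begin{equation}\label{eta}
m^{-1}|\M[U]|+mr^{-2}+E_U .
\end{equation}
Then there is a function $g$ on $Q_{1/4}(p)$ with $Pg=0$, $|g|\leq m$ and $|u-U-g|\leq Cm\,\eta^{\beta_0}$.
\end{lemma}

\begin{proof}
We may assume that $\eta$ is small, since otherwise $g=0$ works. We take $p$ as the origin. Call a continuous function $w$ a \textit{$\delta$-solution} if, whenever $\phi$ is smooth and $w-\phi$ has a local maximum (resp. minimum) at a point where $|\phi|_2\leq1/\delta$, we have $P\phi\geq-\delta$ (resp. $P\phi\leq\delta$) at that point.

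Let $w=(u-U)/m$. At such a maximum, \eqref{comp} and \eqref{lin} applied to $U+m\phi$ give $P\phi\geq-C\eta/\delta^2$, provided that $\eta\leq\delta\leq1$. Minima are treated in the same way. So $w$ is a $\delta$-solution for $\delta=(C\eta)^{1/3}$.

\medskip
\textbf{Claim 1:} There are $\varepsilon_0,\delta_0\in(0,\frac12)$ such that every $\delta_0$-solution $v:Q_4\to[0,1]$ has oscillation at most $1-\varepsilon_0$ on $Q_{1/2}$.

\medskip
Choose a smooth $\zeta:[-5,1]\to[-2,2]$ with $\zeta(t)=t+4$ on $[-5,-3]$ and $\zeta=0$ on $[-1,1]$. Put
$$
f_\pm=1-(y\mp\zeta(t))^2,\qquad T_\pm=\{f_\pm\geq0,\ -5\leq t\leq1\},\qquad\psi_\pm=\frac{1-t}{18}\,e^{-\Lambda(t+5)}f_\pm^2 .
$$
On the tube $T_\pm\subset Q_4$ we have $0\leq\psi_\pm\leq1/3$ and
$$
18\,e^{\Lambda(t+5)}P\psi_\pm=f_\pm^2+(1-t)\big(\Lambda f_\pm^2+8-12f_\pm\mp4f_\pm(y\mp\zeta)\zeta'\big).
$$
Fix $\Lambda$ so large that the last bracket is positive, and let $2\varepsilon_0$ be the minimum of $\psi_\pm$ on $\overline{Q_{1/2}}$. Choose $\delta_0$ such that $P\psi_\pm>\delta_0$ and $|\psi_\pm|_2\leq1/\delta_0$ on the compact set $T_\pm\cap\{\psi_\pm\geq\varepsilon_0\}$.

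Suppose that $v<\varepsilon_0$ at a point of $Q_{1/2}$, and let $O$ be the component of $T_+\cap\{v<\psi_+-\varepsilon_0\}$ containing that point. Since $\psi_+>\varepsilon_0$ on $O$, this set meets neither the sides nor the top of $T_+$. The minimum of $v-\psi_+$ over $\overline O$ is attained in $O$, and by the choice of $\delta_0$ it is not attained in the interior of $T_+$. So $O$ reaches $\{t=-5\}$. Hence $O$ contains a path in the rectangle $[-2,2]\times[-5,-3]$ from $\{t=-5,\ y<0\}$ to $\{t=-3,\ y>0\}$, and $v<1/3$ along it.

If also $v>1-\varepsilon_0$ at a point of $Q_{1/2}$, we apply the same argument to $1-v$ and $T_-$. It gives a path in the same rectangle from $\{t=-5,\ y>0\}$ to $\{t=-3,\ y<0\}$ along which $v>2/3$. The two paths must meet, which is absurd. This proves Claim 1.

\medskip
Let $p'\in\overline{Q_{1/2}}$ and $\rho_j=8^{-j-1}$. Suppose that the oscillation of $w$ on $Q_{4\rho_j}(p')$ is at most $2(1-\varepsilon_0)^j$, as is the case for $j=0$. The function
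$$
(y,t)\longmapsto\frac{w\big(p'+(\rho_jy,\rho_j^2t)\big)}{2(1-\varepsilon_0)^j}
$$
is a $\delta_0$-solution on $Q_4$ as long as $\rho_j^4\geq2\delta/\delta_0$, and then Claim 1 gives the same bound for $j+1$. It follows that, for some $\beta\in(0,1)$,
$$
|w(p')-w(p'')|\leq C\big(|p'-p''|^\beta+\delta^\beta\big),\qquad p',p''\in\overline{Q_{1/2}} .
$$

We finish with the usual approximation argument (compare \cite{CC}). On $\overline{Q_{1/2}}$, the function $\hat w(p')=\min_{p''}\big(w(p'')+C|p'-p''|^\beta\big)$ is H\"older continuous, with $|\hat w|\leq1$ and $|w-\hat w|\leq C\delta^\beta$. Let $g$ solve $Pg=0$ in $Q_{1/2}$, with $g=\hat w$ on the bottom and on the sides. Then $|g|\leq1$, and by the classical estimates for the heat equation \cite{LSU} the norm of $g$ in $C^{\beta'}(\overline{Q_{1/2}})$ is uniformly bounded, for some $\beta'\in(0,\beta]$.

Put $\varepsilon=\delta^{1/5}$ and $S=\{|y|\leq\frac12-\varepsilon,\ \varepsilon-\frac14\leq t\leq\frac18\}$. Interior estimates give $|g|_2\leq C\varepsilon^{-4}$ on $S$. Fix a smooth nondecreasing function $\Theta(t)$ that vanishes for $t\leq1/16$ and equals $2$ at $t=1/8$. For $C$ large, the function
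$$
\phi=g+C\varepsilon^{\beta'}+2\delta(t+1)+\Theta(t)
$$
satisfies $w\leq\phi$ on $\partial S$. In $S$ we have $P\phi\leq-2\delta$ and, since $\delta$ is small, $|\phi|_2\leq1/\delta$. So $w-\phi$ has no interior maximum, and $w\leq\phi$ in $S$. The lower bound is symmetric. Thus $|w-g|\leq C\delta^{\beta'/5}$ on $Q_{1/4}$, and $mg$ is the required function.
\end{proof}

\begin{remark}\label{compact}
Let $u_n$ be solutions of \eqref{eq}, and put $w_n(s,\theta)=(u_n-U_n)(s_n+s,\theta)/m_n$. Suppose that, on each compact subset of $\{s\geq0\}$, the functions $w_n$ are defined and uniformly bounded for large $n$, and the corresponding quantities \eqref{eta} tend to zero uniformly. By Lemma \ref{approx} and the interior estimates for the heat equation, a subsequence of $w_n$ converges locally uniformly on $\{s\geq\ell\}$ to a solution of $Pg=0$. The same holds with $\{s\leq0\}$ and $\{s\leq-\ell\}$.
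\end{remark}

Let $\mathcal A$ be the algebra of real-valued finite linear combinations of the functions $s^je^{\alpha s}e^{ik\theta}$, where $j\geq0$ and $k$ are integers and $\alpha\in\C$. The \textit{order} $\ord f$ of $f\in\mathcal A$ is the largest $\re\alpha$ that occurs in $f$, and $\ord0=-\infty$. If $\ord f<\mu$, then $f$ and all its derivatives in $(s,\theta)$ are $O(r^\mu)$ at infinity.

\begin{lemma}\label{formal}
To each $h\in\mathcal H$ one can associate a function $U_h\in\mathcal A$ in such a way that:
\begin{enumerate}
\item $\ord(U_h-\frac12r^2)\leq2-d$, $\ \ord(U_0-\frac12r^2)\leq0$ and $\M[U_h]=O(r^{-1})$;
\item $\ord\big(U_h-U_{h'}-(h-h')\big)\leq\ord(h-h')-d$ for all $h,h'\in\mathcal H$;
\item the map $h\mapsto U_h$ commutes with rotations.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\M[\frac12r^2+w]=Pw+1+\mathcal N[w]$, where
$$
\mathcal N[w]=\Delta w+2D^2w(JG_0,J\nabla w)+D^2w(J\nabla w,J\nabla w).
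$$
In the polar frame, the components of $\nabla w$ and of $D^2w$ have orders at most $\ord w-1$ and $\ord w-2$. So, if $w,w'\in\mathcal A$ have order at most $2-d$,
\begin{equation}\label{gain}
\ord\big(\mathcal N[w]-\mathcal N[w']\big)\leq\ord(w-w')-d .
\end{equation}
The operator $P$ maps each space $e^{\alpha s}e^{ik\theta}\,\C[s]$ onto itself. Choose a linear right inverse on each of these spaces, compatibly with complex conjugation. This defines a right inverse $\mathcal R:\mathcal A\to\mathcal A$ of $P$ that preserves the order and commutes with rotations. Put
$$
w_0=h,\qquad w_{j+1}=h-\mathcal R\big(1+\mathcal N[w_j]\big).
$$
Recall that $\ord h\leq2-d$ and $d\leq1$. By \eqref{gain} and induction, $\ord w_j\leq2-d$ and $\ord(w_{j+1}-w_j)\leq2-(j+2)d$. Hence, for $j\geq1$, the function $\M[\frac12r^2+w_j]=\mathcal N[w_j]-\mathcal N[w_{j-1}]$ has order at most $2-(j+2)d$.

Fix $j$ with $(j+2)d>3$ and let $U_h=\frac12r^2+w_j$. Item 2 and the bound for $U_0$ follow from \eqref{gain} by induction on $j$, and item 3 is clear.
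\end{proof}

Suppose that $h=h_c+a+b\chi$ and $h'=h_{c'}+a'+b'\chi$ with $c\neq c'$, and that $k$ is the largest index with $c_k\neq c_k'$. Then item 2 gives
\begin{equation}\label{top}
U_h-U_{h'}=\re\big((c_k-c_k')\,r^{\alpha_k}e^{ik\theta}\big)+o(r^{\sigma_k}).
\end{equation}
In particular, $U_h-U_{h'}=o(r)$ implies $c=c'$.

\begin{definition}\label{def}
A \textit{paraboloidal end} is the graph of a solution $u$ of \eqref{eq} on $\{r>R\}$ such that $u=\frac12r^2+o(r^2)$. For the discrete set of values of $\tau$ for which $k_\tau$ is an integer, we require $u=\frac12r^2+O(r^{2-\varepsilon})$ for some $\varepsilon>0$. An immersed surface without boundary \textit{has one paraboloidal end} if the complement of some compact subset is mapped diffeomorphically onto a paraboloidal end.
\end{definition}

\begin{lemma}\label{ends}
If the graph of $u$ is a paraboloidal end, then there is $h\in\mathcal H$ such that $u-U_h\to0$ at infinity.
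\end{lemma}

\begin{proof}
We first obtain a power rate.

\medskip
\textbf{Claim 2:} $u=\frac12r^2+O(r^{2-\varepsilon})$ for some $\varepsilon>0$.

\medskip
We may assume that $k_\tau$ is not an integer, so that $\sigma_k>2$ for $k>K$. Suppose that $Pg=0$ and $|g|\leq e^{2s}$ on $\{s\geq\ell\}$. For $|k|>K$ the Fourier coefficient $g_k$ is a multiple of $e^{\alpha_k's}$, so $|g_k(s)|\leq e^{2\ell}e^{(\gamma_0-\sigma_{|k|})(s-\ell)}$. The remaining coefficients lie in a finite-dimensional space of functions that are $O(e^{\sigma_Ks})$. Hence $|g|\leq C_0e^{(2-d)s}$ for $s\geq\ell+1$, where $C_0$ depends only on $\tau$. Fix $L\geq\ell+2$ with $C_0e^{-dL}<1/4$.

Let $w=u-\frac12r^2$, and consider
$$
M(s)=e^{-s}+\sup_{s'\geq s,\ \theta}e^{-2s'}|w(s',\theta)| ,
$$
which decreases to zero. Given any $s_n\to\infty$, Remark \ref{compact} applies with $U_n=\frac12r^2$ and $m_n=e^{2s_n}M(s_n)\geq e^{s_n}$, and every limit is a function $g$ as above. Therefore
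$$
e^{-2(s+L)}|w(s+L,\theta)|\leq M(s)/4
$$
for all large $s$. Since $M$ is decreasing, this gives $M(s+L)\leq M(s)/2$ for all large $s$, and Claim 2 follows.

\medskip
Let $\mu_*$ be the infimum of the numbers $\mu$ such that $u-U_h=O(r^\mu)$ for some $h\in\mathcal H$. Claim 2 gives $\mu_*<2$. We must show that $\mu_*<0$, so suppose that $\mu_*\geq0$. Fix $\mu_1\in(\mu_*,2)$ and put $\varepsilon=\beta_0\min(d/2,\,2-\mu_1)$. Choose $\mu,\mu'$ and $h$ with
$$
\mu-\varepsilon<\mu'<\mu_*<\mu<\mu_1,\qquad w:=u-U_h=O(r^\mu),
$$
and such that $\mu'$ is at a positive distance $d'$ from the real parts of all the roots of all the $p_k$.

Take a partition of unity $\{\varphi_i\}$ on a half-cylinder $\{s\geq s_0\}$, with $s_0$ large. We choose it with bounded overlap and uniformly bounded derivatives, and supported in discs of a fixed small radius with centers $p_i$. Lemma \ref{approx}, with $m=Ce^{\mu s(p_i)}$, gives solutions $g_i$ of $Pg_i=0$ such that $|w-g_i|\leq Ce^{\mu's}$ on $Q_{1/4}(p_i)$.

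Put $\tilde w=\sum\varphi_ig_i$ and $f=P\tilde w$. Then $w-\tilde w=O(e^{\mu's})$. Near the support of $\varphi_j$ we have $f=P\sum_i\varphi_i(g_i-g_j)$. By the interior estimates for $g_i-g_j$, both $f$ and $f_\theta$ are $O(e^{\mu's})$. So the Fourier coefficients of $f$ satisfy $\sum_k|f_k(s)|\leq Ce^{\mu's}$.

For a root $\alpha$, let $F_\alpha=e^{\alpha s}\mathbf 1_{s>0}$ if $\re\alpha<\mu'$, and $F_\alpha=-e^{\alpha s}\mathbf 1_{s<0}$ otherwise. This is a fundamental solution of $\partial_s-\alpha$, and $|F_\alpha|\leq e^{\mu's-d'|s|}$. Extend $f_k$ by zero to $s<s_0$, write $\alpha_0=0$ and $\alpha_0'=\gamma_0$, and put
$$
v_k=\tau^{-2}F_{\alpha_k}*F_{\alpha_k'}*f_k .
$$
Then $p_k(\partial_s)v_k=f_k$ and $\sum_k|v_k(s)|\leq Ce^{\mu's}$.

For $s\geq s_0$ the difference $\tilde w_k-v_k$ solves the homogeneous equation and is $O(e^{\mu s})$, so it involves only roots with real part at most $\mu<2$. For $|k|>K$ it is thus a multiple of $e^{\alpha_k's}$, and the sum of these terms is $O(e^{-s/\tau^2})$ because $\sum|\tilde w_k(s_0)-v_k(s_0)|<\infty$. From the finitely many other terms we collect those whose root has nonnegative real part, and we obtain
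$$
w=h'+O(r^{\mu'})+O(r^{-\varepsilon'}),\qquad h'\in\mathcal H,\quad\ord h'\leq\mu,\quad\varepsilon'>0 .
$$
By Lemma \ref{formal}, $U_{h+h'}-U_h-h'$ has order at most $\mu-d<\mu'$. So $u-U_{h+h'}=O(r^{\max(\mu',-\varepsilon')})$, which contradicts the definition of $\mu_*$.
\end{proof}

The last lemma is standard, and its gradient estimate is Korevaar's argument \cite{K}.

\begin{lemma}\label{dirichlet}
Equation \eqref{eq} has a solution on $\overline{D_\rho}$ with any prescribed smooth boundary values $f$. Moreover, a locally uniformly bounded sequence of solutions on discs that exhaust $\R^2$ has a subsequence converging smoothly on compact sets to an entire solution.
\end{lemma}

\begin{proof}
By \cite[Theorem 13.8]{GT}, the Dirichlet problem is solvable if the solutions of
$$
a^{ij}u_{ij}=\lambda\ \text{ in }D_\rho,\qquad u=\lambda f\ \text{ on }\partial D_\rho,\qquad0\leq\lambda\leq1,
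$$
are uniformly bounded in $C^1(\overline{D_\rho})$. For each boundary point there are affine functions $l^\pm$, with uniformly bounded slopes, such that $l^-\leq\lambda f\leq l^+$ on $\partial D_\rho$ with equality at that point. The trace of $(a^{ij})$ is greater than $1$, so the maximum principle gives $l^-+\frac12(r^2-\rho^2)\leq u\leq l^+$. This bounds $|u|$ by a constant $M$, and it bounds $|\nabla u|$ on the boundary.

The graph $\Sigma$ of $u$ has mean curvature $\lambda\nu$, where $\nu=1/W$. As $\xi$ is a Killing field,
$$
\Delta_\Sigma\nu=-\lambda\langle\xi,\nabla_\Sigma\nu\rangle-\big(|A|^2+\mathrm{Ric}(N,N)\big)\nu\leq|\nabla_\Sigma\nu|+2\tau^2\nu .
$$
Let $\varphi=1-(z+M)/(4M)$. On $\Sigma$, the quantities $|\nabla_\Sigma\varphi|$, $|\Delta_\Sigma\varphi|$ and $|N\varphi|$ are at most a constant $C$ independent of $\nabla u$. At a positive interior maximum of $(e^{\Lambda\varphi}-1)/\nu$ we get
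$$
\Lambda^2|\nabla_\Sigma\varphi|^2\leq2C\Lambda+2\tau^2 .
$$
On the other hand, $|\nabla_\Sigma\varphi|\geq|\xi\varphi-\nu N\varphi|\geq1/(4M)-C\nu$. For a fixed large $\Lambda$, this bounds $\nu$ from below at such a maximum. Together with the boundary estimate, it bounds $W$ on $\overline{D_\rho}$.

The same computation with $\varphi-|x-x_0|^2$ in place of $\varphi$ bounds $W(x_0)$ in terms of $x_0$ and of a bound for $|u|$ on the unit disc centered at $x_0$. The second assertion then follows from the interior estimates for quasilinear elliptic equations \cite[Chapters 6 and 13]{GT}.
\end{proof}

We are ready for the classification.

\begin{theorem}\label{main}
Let $\tau>0$, and let $K$ be the largest integer strictly smaller than the number $k_\tau$ of \eqref{ktau}. There is a family $\{u_c\}_{c\in\C^K}$ of entire solutions of \eqref{eq}, each with a paraboloidal end, with the following properties.
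\begin{enumerate}
\item Every connected, properly immersed translating soliton in $\Nil(\tau)$ with one paraboloidal end is the graph of $u_c+a$, for a unique $(a,c)\in\R\times\C^K$.
\item The graph of $u_0$ is the bowl. If $c\neq0$ and $k$ is the largest index with $c_k\neq0$, then
$$
u_c=\tfrac12r^2+\re\big(c_k\,r^{\alpha_k}e^{ik\theta}\big)+o(r^{\sigma_k}).
$$
\item The graphs of $u_c$ and $u_{c'}$ are congruent if and only if there is $\varphi\in\R$ such that $c_k'=e^{ik\varphi}c_k$ for $2\leq k\leq K$.
\item If $\tau\leq\tau_*$, all these graphs are translates of the bowl. If $\tau>\tau_*$, they include uncountably many pairwise non-congruent entire graphs, each invariant under only finitely many isometries.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $c\in\C^K$, put $U=U_{h_c}$, and fix numbers $\max(0,\gamma_0)<\gamma_1<\gamma<1$. We will construct an entire solution with
\begin{equation}\label{uc}
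u_c=U_{h_c}+O(r^\gamma).
\end{equation}

\textbf{Claim 3:} There are $R$ and $C$ such that every solution $u$ on $\overline{D_\rho}$, with $\rho\geq2R$, satisfies
$$
\min_{\partial D_\rho}(u-U)-C\rho^{\gamma_1}\leq u-U\leq\max_{\partial D_\rho}(u-U)+C\rho^{\gamma_1}\qquad\text{on }\{R\leq r\leq\rho\}.
$$

\begin{proof}
Let $\phi=\varepsilon R^2(r/R)^{\gamma_1}$. We have $P\phi=q(\gamma_1)\phi$ and $q(\gamma_1)>0$. For $r\geq R$, estimate \eqref{lin} gives
$$
\pm\M[U\pm\phi]\geq\big(q(\gamma_1)-CE_U-C\varepsilon\big)\phi-|\M[U]|>0,
$$
if we first take $\varepsilon$ small and then $R$ large. By \eqref{comp}, the function $u-U+\phi$ has no local maximum in $\{R<r<\rho\}$.

The function $u-V^+$ has no local maximum in $D_{2R}$, so its maximum on $\partial D_R$ is at most its maximum on $\partial D_{2R}$. On these two circles $U-V^+=o(R^2)$, whereas $\phi(2R)-\phi(R)=(2^{\gamma_1}-1)\varepsilon R^2$. So, for $R$ large independently of $u$, the maximum of $u-U+\phi$ on $\partial D_R$ is smaller than its maximum on $\partial D_{2R}$.

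The maximum of $u-U+\phi$ over $\{R\leq r\leq\rho\}$ is therefore attained on $\partial D_\rho$, which gives the upper bound. The lower bound follows in the same way from $u-U-\phi$ and $V^-$.
\end{proof}

\textbf{Claim 4:} There are $L>0$ and $R_1\geq2R$ with the following property. If $u$ is a solution on $\overline{D_\rho}$, with $\rho\geq R_1$, and $\rho'=e^{-L}\rho$, then
$$
\osc_{\partial D_\rho}(u-U)\leq\rho^\gamma\quad\Longrightarrow\quad\osc_{\partial D_{\rho'}}(u-U)\leq(\rho')^\gamma .
$$

\begin{proof}
Suppose that $Pg=0$ and $|g|\leq1$ on $\{s\leq-\ell\}$. For $k\neq0$ we have $\re\alpha_k'<0$, so $g_k$ is a multiple of $e^{\alpha_ks}$ and $|g_k(s)|\leq e^{\sigma_{|k|}(s+\ell)}$. Hence the oscillation of $g(s,\cdot)$ is at most $C_1e^s$ for $s\leq-\ell-1$, where $C_1$ depends only on $\tau$. Fix $L\geq\ell+1$ with $C_1e^{-L}<e^{-\gamma L}$.

If no $R_1$ works, there are counterexamples $u_n$ with radii $\rho_n\to\infty$. Since $\gamma_1<\gamma$, Claim 3 gives constants $a_n$ such that $|u_n-U-a_n|\leq\rho_n^\gamma$ on $\{R\leq r\leq\rho_n\}$ for large $n$. Remark \ref{compact} applies with $U_n=U+a_n$, $m_n=\rho_n^\gamma$ and $s_n=\log\rho_n$. It yields a function $g$ as above whose oscillation on $\{s=-L\}$ is at least $e^{-\gamma L}$, a contradiction.
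\end{proof}

Let $\rho_j=e^{jL}R_1$. By Lemma \ref{dirichlet} there is a solution $v_j$ on $\overline{D_{\rho_j}}$ with boundary values $U$. We add a constant to $v_j$ so that $v_j=U$ at one point of $\partial D_R$. By Claim 4 and downward induction, the oscillation of $v_j-U$ on $\partial D_{\rho_i}$ is at most $\rho_i^\gamma$ for $0\leq i\leq j$. By Claim 3, its oscillation on $\{R\leq r\leq\rho_i\}$ is at most $C\rho_i^\gamma$. Therefore
$$
|v_j-U|\leq Cr^\gamma\qquad\text{on }\{R\leq r\leq\rho_j\},
$$
with $C$ independent of $j$. Comparison with $V^\pm$ bounds $v_j$ in $D_R$ as well. By Lemma \ref{dirichlet}, a subsequence converges to an entire solution $u_c$ that satisfies \eqref{uc}. Its end is paraboloidal by Lemma \ref{formal}.

\medskip
\textbf{Item 1.} Let $\Sigma$ be such a soliton, and let its end be the graph of $u$. By Lemma \ref{ends}, $u-U_h\to0$ for some $h=h_c+a+b\chi$. For this $c$, the same lemma gives $u_c-U_{h'}\to0$ for some $h'\in\mathcal H$, and \eqref{top} and \eqref{uc} show that $h'=h_c+a'+b'\chi$. We apply item 2 of Lemma \ref{formal} to $h-h'$.

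\smallskip
\textit{Case 1:} $(b-b')\chi\equiv0$. Then $u-u_c\to a-a'$.

\smallskip
\textit{Case 2:} $(b-b')\chi\not\equiv0$. Then $u-u_c=(b-b'+o(1))\chi$, which tends to $+\infty$ or to $-\infty$.

\smallskip
In both cases the function $z-u_c(x)$ on $\Sigma$ has a limit in $[-\infty,\infty]$ at infinity, so it attains its maximum or its minimum. At such a point $\Sigma$ is tangent to a vertical translate of the graph of $u_c$ and lies on one side of it. Near that point $\Sigma$ is the graph of a solution of \eqref{eq}. By the strong maximum principle and connectedness, $z-u_c(x)$ is constant on $\Sigma$. So $\Sigma$ is mapped to a vertical translate of the graph of $u_c$ by a proper local diffeomorphism, which is a diffeomorphism because the graph is simply connected. The uniqueness of $c$ follows from \eqref{top} and \eqref{uc}.

In particular, an entire solution equal to $U_{h_c}+o(r)$ differs from $u_c$ by a constant.

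\medskip
\textbf{Item 2.} By the last observation and item 3 of Lemma \ref{formal}, the function $u_c(r,\theta+\varphi)$ differs by a constant from $u_{c'}$, where $c_k'=e^{ik\varphi}c_k$. Taking $c=0$ and evaluating at the origin, we see that $u_0$ is rotational. Two rotational entire solutions differ by a constant, by the maximum principle on discs, so the graph of $u_0$ is the bowl. The expansion of $u_c$ follows from \eqref{uc}, from \eqref{top} with $h'=0$, and from the bound for $U_0$ in Lemma \ref{formal}.

\medskip
\textbf{Item 3.} Identify $p$ with $p_1+ip_2$. Since $\nabla U=x+o(r)$, the translation \eqref{transl} maps the graph of $u_c$ to the graph of
$$
u_c(x-p)+a+\tau(p_1x_2-p_2x_1)=U-\re\big((1+i\tau)\bar p\,re^{i\theta}\big)+o(r)=U_{h_{c'}}+o(r),
$$
where $c'=(c_1-(1+i\tau)\bar p,\ c_2,\dots,c_K)$. The last equality uses item 2 of Lemma \ref{formal}. So translations change $c_1$ arbitrarily and fix the other parameters, while rotations act as in item 2. An isometry that reverses $\xi$ turns a graph whose height tends to $+\infty$ into one whose height tends to $-\infty$, so it relates no two graphs of the family.

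\medskip
\textbf{Item 4.} We have $K=1$ exactly when $\tau\leq\tau_*$, and then every $u_c$ is a translate of $u_0$. If $\tau>\tau_*$, the graphs with $c=(0,c_2,0,\dots,0)$ and $c_2>0$ are pairwise non-congruent. An isometry that preserves one of them is a rotation by an angle $\varphi$ with $e^{2i\varphi}=1$, followed by a translation. That translation has $p=0$ because it fixes $c_1$, and $a=0$ because it fixes the point of the graph above the origin. This completes the proof.
\end{proof}

\begin{remark}
For the standard metric $\tau=1/2$ we have $k_\tau^2=49/10$, so $K=2$ and the congruence classes form a half-line with the bowl at its endpoint. Here $\alpha_2\approx1.845-1.010\,i$ is a root of $\alpha^2+(3+8i)\alpha-16-8i$. For every $\tau$, items 1 and 2 show that a soliton with a single end of the form $u=\frac12r^2+O(r)$ is a translate of the bowl.
\end{remark}

\begin{remark}
In $\R^3$, which corresponds to $\tau=0$, the only root of $p_k$ is $k^2$, so only the translations grow more slowly than $r^2$. At the other extreme, if the metric is fixed and the speed tends to zero, then $K\to\infty$. This is consistent with the infinite-dimensional family of entire minimal graphs in $\Nil(\tau)$ described by Fern\'andez and Mira \cite{FM}.
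\end{remark}

\end{document}
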